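\documentclass{amsart}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\epsilon}

\begin{document}

\title{Track billiards with arbitrary circular guides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A track is a closed planar channel of constant width made of rectangles and annular sectors. Bunimovich and Del Magno proved that the billiard in a track with long straight parts is hyperbolic if every sector has angle $\alpha\ge\pi$ or ratio of radii $r<1/2$. We determine exactly which sectors can be allowed in this theorem: all except those in an explicit sequence of resonance tongues in the $(\alpha,r)$-plane. Every resonant sector occurs in tracks that have arbitrarily long straight parts and elliptic islands. In particular, it suffices that $\alpha>4\arcsin(1/3)$ or $r\le1/2$, and neither constant can be improved. Outside the closed tongues, we also prove that the billiard has exactly two ergodic components and is Bernoulli on each.
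\end{abstract}

\maketitle

\section{Introduction}

A billiard particle in a closed channel of constant width cannot change the direction in which it travels around the channel. Such billiards are therefore natural candidates for hyperbolic systems with two explicitly known ergodic components. Bunimovich and Del Magno \cite{bd} studied \emph{tracks}, the channels made of rectangles (straight guides) and annular sectors (circular guides). Up to scale, a circular guide is determined by its angle $\alpha$ and the ratio $r<1$ of its radii. They proved hyperbolicity when the straight guides are long and each circular guide has $\alpha\ge\pi$ (type A) or $r<1/2$ (type B). They also announced a proof of ergodicity for each direction of motion. We know of no published proof of that statement, and of no extension to other guides.

Here we find all the guides for which their theorem holds. The exceptions, which we call resonant, have $r>1/2$ and $\alpha\le4\arcsin(1/3)\approx77.9^\circ$. Thus a right-angled bend is always allowed, however thin the track is. Resonant guides produce elliptic islands for arbitrarily long straight guides. For the other guides we also prove the Bernoulli property, except on countably many boundary curves of parameters, where we obtain hyperbolicity only.

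As in \cite{bd}, hyperbolicity comes from invariant cones \cite{w} and the conservation of angular momentum in a circular guide. One must also control the orbits that cross every bend without touching it. For this we use a density argument and a Fourier estimate from \cite{o}. For ergodicity we do not apply a local ergodic theorem \cite{sc,lw,dm1}. We show instead that an invariant set has finite perimeter in a suitable sense. Hyperbolicity would stretch its boundary indefinitely, so the boundary has zero length.

Channels of this kind have been studied in the physics literature \cite{hp,vpr}. The Bernoulli property is known for a large class of tables with dispersing and absolutely focusing components \cite{dm2}, and for tables with nearly flat focusing components \cite{a}. Stable orbits that survive at large separation of the curved components were found for other billiards in \cite{op,bg}.

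Section \ref{se:tracks} states the results and analyzes a single guide. Sections \ref{se:hyp} and \ref{se:erg} prove hyperbolicity and the Bernoulli property. Section \ref{se:res} constructs the islands.

\section{Track billiards}\label{se:tracks}

\subsection{Definitions}
A \emph{circular guide} is a sector of angle $0<\alpha<2\pi$ of an annulus with radii $rR<R$. A \emph{track} $Q$ is a closed channel of width $w$ with $C^1$ boundary, formed by circular guides $G_1,\dots,G_n$ and rectangles of lengths $l_1,\dots,l_n$. The $i$th rectangle joins $G_i$ to $G_{i+1}$, with indices modulo $n$. The guides may turn either way.

Let $T:M\to M$ be the billiard map, with its usual invariant measure. Up to a null set, $M$ is the union of two invariant sets $M^+$ and $M^-$, one for each direction of motion \cite{bd}. Time reversal exchanges them, so we work with $M^+$.

On a cross-section of the channel, a state is a pair $(y,\psi)\in[0,w]\times(-\pi/2,\pi/2)$. Here $y$ is the transverse position, and $\psi$ is the angle between the velocity and the axis, positive when $y$ increases. On the walls we identify $\psi$ with $-\psi$. Equivalently, we use \emph{unfolded coordinates}, in which $y\in\R$ and states are taken modulo $y\mapsto y+2w$ and $(y,\psi)\mapsto(-y,-\psi)$. We ignore the countably many states whose orbits slide along a wall. The maps between cross-sections are then bijections preserving $d\mu=\cos\psi\,dy\,d\psi$.

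For tangent vectors we use the coordinates $\xi=\cos\psi\,dy$ and $\eta=d\psi$, which are defined up to a common sign. Time reversal changes the sign of $\xi\eta$. Put
\[
P(t)=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad
L(\kappa)=\begin{pmatrix}1&0\\\kappa&1\end{pmatrix}.
\]
A straight guide of length $l$ acts by $(y,\psi)\mapsto(y+l\tan\psi,\psi)$ in unfolded coordinates, with derivative $P(l/\cos\psi)$.

\subsection{Main results}
For an integer $k\ge1$ and $k/(k+1)<r<1$, define
\[
\delta_k=\delta_k(r)=\arccos\frac{k+(k+1)r^2}{(2k+1)r}.
\]

\begin{definition}
A circular guide is \emph{resonant} if, for some $k\ge1$,
\begin{equation}\label{eq:res}
r>\frac{k}{k+1}\qquad\text{and}\qquad 2k\delta_k<\alpha\le2(k+1)\delta_k .
\end{equation}
A non-resonant guide is \emph{borderline} if $r>k/(k+1)$ and $\alpha=2k\delta_k$ for some $k\ge1$.
\end{definition}

We call $T$ \emph{hyperbolic} if its Lyapunov exponents are non-zero almost everywhere.

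\begin{theorem}\label{th:main}
Suppose that no circular guide of $Q$ is resonant and that the straight guides are long enough. Then $T$ is hyperbolic. If in addition no guide is borderline, then the restrictions of $T$ to $M^+$ and $M^-$ are ergodic and Bernoulli.
\end{theorem}

The precise requirement on the lengths is Condition \eqref{eq:H} below.

An \emph{elliptic island} is a periodic orbit surrounded by a positive measure set of invariant circles, on which the return map is smoothly conjugate to rotations. It rules out both hyperbolicity and ergodicity on $M^\pm$. A \emph{stretching} of $Q$ is a family of tracks $Q_\lambda$, $\lambda\ge0$, obtained by changing only the lengths, from $l_i$ to $l_i+\lambda e_i$, where all $e_i>0$.

\begin{theorem}\label{th:islands}
Let $G$ be a resonant guide.
\begin{enumerate}
\item There are tracks with arbitrarily large $\min_i l_i$ that have an elliptic island, and whose circular guides are two copies of $G$ and two non-resonant guides.
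\item If \eqref{eq:res} holds with strict inequalities, then every stretching of every track containing $G$ has an elliptic island for arbitrarily large values of $\lambda$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{co:const}
Let $\alpha_*=4\arcsin(1/3)<\pi/2$. A guide with $\alpha>\alpha_*$ or $r\le1/2$ is neither resonant nor borderline. On the other hand, there are resonant guides with $\alpha=\alpha_*$, and with any given $r>1/2$.
\end{corollary}

\begin{proof}
The inequality of means gives $\cos\delta_k\ge2\sqrt{k(k+1)}/(2k+1)$. Thus $\sin\delta_k\le1/(2k+1)$, with equality when $r^2=k/(k+1)$. By the convexity of $\arcsin$,
\[
2(k+1)\delta_k\le\frac{6(k+1)}{2k+1}\arcsin\frac13\le\alpha_*,
\]
with equality for $k=1$ and $r=1/\sqrt2$. The claims about $r$ follow directly from the definition.
\end{proof}

\subsection{Billiard dynamics in a circular guide}
A \emph{passage} is the part of a trajectory that crosses a circular guide. Superscripts $-$ and $+$ refer to its entrance and exit. As transverse coordinate we use the distance $\rho$ from the center. The angular momentum $J=\rho\cos\psi$ is conserved. Put $t=\rho\sin\psi$ and
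\[
\theta=\arccos\frac JR,\quad a=R\sin\theta,\qquad
\phi=\arccos\frac J{rR},\quad b=rR\sin\phi,\qquad \delta=\theta-\phi,
\]
where the last three quantities are defined for $J<rR$. Since $\theta'=-1/a$ and $\phi'=-1/b$, the function $\delta(J)$ is strictly increasing, and $\delta(0)=0$.

Between collisions, $\psi$ grows at unit speed as a function of the polar angle. It jumps from $\theta$ to $-\theta$ at the outer arc, and from $-\phi$ to $\phi$ at the inner arc. If $J>rR$, the inner arc is never reached. If $J<rR$, collisions with the two arcs alternate, at angular distance $\delta$.

A passage is \emph{free} if it does not touch the closed arcs. It is \emph{regular} if $\rho^\pm\notin\{rR,R\}$ and $J\ne rR$. The next lemma says that a regular passage acts as a single thin lens. Terms containing $k$ are omitted when $k=0$.

\begin{lemma}\label{le:lens}
Along a regular passage with $m$ outer and $k$ inner collisions, the derivative of the map from the entrance to the exit is
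\[
P(t^+)L(\kappa)P(-t^-),\qquad\text{where}\quad \kappa=\frac{2m}{a}-\frac{2k}{b}.
\]
\end{lemma}

\begin{proof}
We have $\psi^+=\psi^-+\alpha-2m\theta+2k\phi$, and so $\eta^+=\eta^-+\kappa\,dJ$. Also $dJ=\xi^--t^-\eta^-=\xi^+-t^+\eta^+$.
\end{proof}

The passages with $m=k+1\ge2$ play a special role. They are described by
\begin{equation}\label{eq:beta}
\psi^-,\,-\psi^+\in(\phi,\theta),\qquad \psi^--\psi^+=2\beta(J),\qquad \beta(J):=\theta+k\delta-\alpha/2 .
\end{equation}
Such regular passages exist at the level $J$ if and only if $\phi<\beta(J)<\theta$, that is,
\begin{equation}\label{eq:range}
2k\delta(J)<\alpha<2(k+1)\delta(J).
\end{equation}
For them $\kappa=(2/a)(k+1-ka/b)$. The ratio $a/b$ increases strictly from $1/r$ to $\infty$ on $(0,rR)$. Hence $\kappa$ has a zero $J_k$ in this interval exactly when $r>k/(k+1)$, and there it changes sign from positive to negative.

Take $R=1$. At $J_k$ we have $a=(k+1)u$ and $b=ku$, where $(2k+1)u^2=1-r^2$. Therefore $r\cos\delta=J^2+ab=1-(k+1)u^2$, which gives
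\[
\delta(J_k)=\delta_k .
\]

\subsection{The focal length}

\begin{lemma}\label{le:kappa}
For a non-resonant guide there is $\kappa_0>0$ such that every regular non-free passage has $\kappa>0$ or $\kappa\le-\kappa_0$. If the guide is not borderline, we can arrange that $|\kappa|\ge\kappa_0$ for all these passages.
\end{lemma}

\begin{proof}
Take $R=1$. If $k=0$, then $\kappa\ge2$. Otherwise $m\le k+1$ and $\kappa=(2/a)(m-ka/b)$, with $a\le1$ and $a/b\ge1/r$. If $m\le k$, then $\kappa\le-2(1/r-1)$. If $m=k+1$ and $k\ge2r/(1-r)$, then $\kappa\le-2$.

There remain finitely many $k$, with $m=k+1$. For these, \eqref{eq:range} keeps $J$ away from $0$. This settles the case $r\le k/(k+1)$, in which $k+1-ka/b$ is negative and decreasing. Let $r>k/(k+1)$. If $\alpha\notin[2k\delta_k,2(k+1)\delta_k]$, then \eqref{eq:range} keeps $J$ away from $J_k$, so $|\kappa|$ is bounded below. If $\alpha=2k\delta_k$, then \eqref{eq:range} forces $J<J_k$, so $\kappa>0$.
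\end{proof}

Put $\nu=2/|\kappa|$ if $\kappa<0$, and $\nu=0$ otherwise. Adapting a notion from \cite{bd}, we define the \emph{focal length} of a guide by
\[
\tau=\sup\,(\nu+t^-)\cos\psi^-=\sup\,(\nu-t^+)\cos\psi^+ ,
\]
where the suprema are over regular passages. They agree because the mirror image of a passage, run backward, is again a passage. For a non-resonant guide, $0<\tau\le R/2+2/\kappa_0$.

\section{Hyperbolicity}\label{se:hyp}

In Sections \ref{se:hyp} and \ref{se:erg} we assume that no guide is resonant and that
\begin{equation}\label{eq:H}
l_i>\tau_i+\tau_{i+1}\qquad\text{for all } i, \tag{H}
\end{equation}
where $\tau_i$ is the focal length of $G_i$. The letter $C$ denotes constants depending only on the track and the sections chosen below.

\subsection{Cone fields}
Choose $\ep_0>0$ and a cross-section $\Sigma_i$ of the $i$th straight guide, farther than $\tau_i+\ep_0$ from $G_i$ and than $\tau_{i+1}+\ep_0$ from $G_{i+1}$. Let $\Sigma=\bigcup\Sigma_i$, and let $F:\Sigma\to\Sigma$ be the map from each section to the next. The passage of $x\in\Sigma$ is the one between $x$ and $Fx$, and $N(x)$ is the number of collisions between $x$ and $Fx$.

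We call $x$ \emph{regular} if its passage is regular and neither $x$ nor $Fx$ lies on a wall. At such a point, Lemma \ref{le:lens} gives
\[
D_xF=\pm P(d^+)L(\kappa)P(d^-)=\pm\begin{pmatrix}1+\kappa d^+&d^-+d^++\kappa d^-d^+\\ \kappa&1+\kappa d^-\end{pmatrix},
\]
where $\nu+\ep_0/\cos\psi^\pm\le d^\pm\le C/\cos\psi^\pm$. A non-zero vector is \emph{unstable} if $\xi\eta\ge0$, and \emph{stable} if $\xi\eta\le0$.

\begin{lemma}\label{le:cone}
Let $(\xi',\eta')$ be the image of an unstable vector $(\xi,\eta)$ at a regular point. Then
\begin{enumerate}
\item $\xi'\eta'\ge0$, with strict inequality if $\kappa\neq0$;
\item $|\xi'|\ge(1+\ep_0|\kappa|)|\xi|$ and $|\eta'|\ge(1+\ep_0|\kappa|)|\eta|$;
\item $|\kappa\,dJ|\le2|\eta'|$ and $\ep_0|\eta'|\le|\xi'|\cos\psi^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
Drop the sign $\pm$. If $\kappa\ge0$, the entries of the matrix are non-negative, and they are positive if $\kappa>0$. If $\kappa<0$, they are all negative, because $d^\pm>2/|\kappa|$. In both cases the diagonal entries have modulus at least $1+\ep_0|\kappa|$. This proves (1) and (2).

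Next, $\kappa\,dJ=\eta'-\eta$ gives the first inequality in (3). Finally, $\xi'=dJ+d^+\eta'$. If $\kappa\ge0$, the two terms have the same sign. If $\kappa<0$, then $|dJ|\le\nu|\eta'|$. In either case $|\xi'|\ge(d^+-\nu)|\eta'|$.
\end{proof}

\subsection{Free orbits}
Let $D\subset\Sigma$ be the open set of points whose passage is free. If $D$ meets every $\Sigma_i$, which can happen even for guides of type B, an orbit might stay in $D$ forever. We show that such orbits are negligible.

For $R=1$, a passage is free if and only if $r<\rho^-\cos\psi^-/\cos(\psi^-+s)<1$ for $0\le s\le\alpha$. Hence $\cos\psi$ is bounded below on $D$ and on $F(D)$. In unfolded coordinates, $D$ is a periodic union of \emph{copies} $\{y_-(\psi)<y<y_+(\psi)\}$ with Lipschitz functions $y_\pm$. On each copy, $F$ is a straight flight in a fixed unfolding of $Q$.

The closures of two copies can meet only where $\psi=0$. Indeed, a common point enters the guide on a wall. If $\psi\ne0$, the trajectories on one side of it hit an arc at once.

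The next lemma is a form of the Sinai--Chernov ansatz \cite{sc}.

\begin{lemma}\label{le:ansatz}
Let $\Gamma\subset\Sigma$ be a $C^1$ curve with $\xi\eta>0$. The set of $x\in\Gamma\setminus F(D)$ such that $F^jx\in D$ for all $j\ge0$ has zero length.
\end{lemma}

\begin{proof}
Suppose not. We may assume that $\Gamma$ is compact and that $\psi\neq0$ on it. Parametrize $\Gamma$ by $\psi$, and take a compact set $A$ of such points with measure $|A|>0$.

The \emph{$s$-translate} of $(y,\psi)$ is $(y+s/\cos\psi,\psi)$. Let $h(x)$ be the least $|s|$ for which the $s$-translate of $x$ is an endpoint of a slice $\{\psi=\mathrm{const}\}$ of a copy of $D$, with $h=\infty$ if there is none.

\emph{Step 1: many orbits approach $\partial D$ away from $\psi=0$.} For small $\Delta>0$, let $A_\Delta$ be the set of $s$-translates of points of $A$ with $|s|<\Delta$. Then $\mu(A_\Delta)=2\Delta|A|$. Put
\[
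B'=\{h\le10\Delta,\ |\psi|\le\ep\},\qquad B=(\Sigma\setminus D)\cup\{h\le2\Delta\}\cup B'.
\]
Since $\mu(B')\le C\ep\Delta$, we can fix $\ep>0$, independent of $\Delta$, so that $\mu(B')\le\Delta|A|$.

If $z\notin B$, its translates with $|s|<\Delta$ lie in $D$, and $F$ maps them onto the corresponding translates of $Fz$. As $A\cap F(D)=\emptyset$, it follows that $F^{-1}A_\Delta\subset B$. The first return map to $B$ preserves $\mu$. So at least half of the points $z\in A_\Delta$, in measure, make their first visit $F^jz$ to $B$ ($j\ge0$) outside $B'$.

Thus there is $A'\subset A$ with $|A'|\ge|A|/2$ such that each $x\in A'$ has a translate $z$ of this kind. For $i\le j$, the point $F^iz$ is a translate of $F^ix\in D$ by less than $\Delta$, and it lies outside $B'$. Therefore
\begin{equation}\label{eq:clear}
h(F^jx)\le3\Delta,\qquad\text{and}\qquad |\psi(F^ix)|>\ep\ \text{ if } i\le j \text{ and } h(F^ix)\le9\Delta .
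\end{equation}
Each $F^iA$ is a compact subset of $D$. Hence $j\to\infty$ as $\Delta\to0$, uniformly in $x\in A'$.

\emph{Step 2: $A$ has a gap near each $x\in A'$.} Unfold $Q$ along the trajectory of $x$. Let $t_i$ be its length up to $F^ix$, and let $\varrho=\xi/\eta>0$ for the tangent to $\Gamma$ at $x$. Let $x'\in\Gamma$ have parameter $\psi(x)+\gamma$. The straight line issuing from $x'$ crosses the $i$th unfolded section in a state $x_i'$. This state differs from $F^ix$ by $\pm\gamma$ in $\psi$, and by
\[
\pm(1+o(1))\,(\varrho+t_i)\gamma/\cos\psi(F^ix)
\]
in $y$, uniformly in $x$ and $i$ as $\gamma\to0$.

Take $4\Delta\le(\varrho+t_j)|\gamma|\le8\Delta$, with the sign that moves $x'_j$ toward the nearest endpoint of the slice. Then $\gamma=o(\Delta)$. By \eqref{eq:clear} and the Lipschitz property, $x'_j$ is outside the copy containing $F^jx$. Let $i\le j$ be the first index for which $x'_i$ is outside the copy containing $F^ix$. Then $x_i'=F^ix'$ and $h(F^ix)\le9\Delta$, so $|\psi(F^ix)|>\ep$. Distinct copies are a positive distance apart in $\{|\psi|\ge\ep/2\}$. So for small $\Delta$ we get $F^ix'\notin D$, and $x'\notin A$.

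Each $x\in A'$ is thus the center of a parameter interval of length $o(\Delta)$, a quarter of which misses $A$. Since $|A'|\ge|A|/2$ for all small $\Delta$, this contradicts the Lebesgue density theorem.
\end{proof}

The next proof uses Fourier analysis in the direction variable \cite{gk,fm}. The smoothing and the localized estimate \eqref{eq:energy} appear in \cite{o} for triangles. Showing that an invariant set is null by proving that its angular average is constant is also the strategy of \cite{rrw}.

\begin{lemma}\label{le:null}
The set $\bigcap_{j\in\Z}F^jD$ has measure zero.
\end{lemma}

\begin{proof}
We may assume that every guide has free passages, so all angles are less than $\pi$. Let $f(z,\vartheta)$ be the indicator of the positions $z\in Q$ and directions $\vartheta$ whose entire trajectory avoids the arcs. Let $f_0(z)$ be its average over $\vartheta$. We must show that $f_0=0$ almost everywhere.

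Let $V$ be an endpoint of an inner arc, and consider the trajectories leaving $V$. By Lemma \ref{le:ansatz} and its time reversal, almost all of them meet an arc again. Until then they unfold to rays from one point, so only countably many first meet an arc tangentially or at an endpoint. For any other direction $\vartheta$ that leads to an arc, continuity gives $f(z,\vartheta)=f(z,\vartheta+\pi)=0$ for $z$ near $V$. By dominated convergence, $f_0(z)\to0$ as $z\to V$.

Enlarge each circular guide to a pentagon, replacing the inner arc by its chord and the outer arc by the tangents at its ends. Glue the pentagons abstractly to the straight guides, and double the result along its boundary. We obtain a closed connected oriented flat surface with cone points. Extend $f$ by zero and lift it to this surface. Then $f_0$ tends to $0$ at every cone point. In flat charts, with $\partial=\partial/\partial z$, put
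\[
X=e^{i\vartheta}\partial+e^{-i\vartheta}\bar\partial,\qquad X'=e^{i\vartheta}\partial-e^{-i\vartheta}\bar\partial .
\]
The field $X$ generates the geodesic flow, so $Xf=0$ in the sense of distributions away from the cone points.

Let $\tilde f$ be the convolution of $f$, in $z$ only, with a radial mollifier of radius $\Delta$. Let $\chi(z)$ be a smooth cutoff with $|\nabla\chi|\le C/\Delta$. We take it to vanish within $2\Delta$ of the cone points and to equal $1$ outside their $3\Delta$-neighborhood $U$. Put $u=\chi\tilde f$. Then $Xu=\tilde f\,X\chi$ is supported over $U$, and $|X'u|\le C/\Delta$. As $U$ has area $O(\Delta^2)$ and $f_0\to0$ at the cone points,
\[
\|X'u\|_{L^2(U)}\le C,\qquad \|Xu\|_{L^2}\to0\quad\text{as }\Delta\to0 .
\]

Write $u=\sum u_ke^{ik\vartheta}$. A change of chart multiplies $u_k$ by a constant of modulus one, so the form $\bar u_k\,du_k$ is globally defined. Stokes' theorem then gives $\|\partial u_k\|=\|\bar\partial u_k\|$. The $k$th Fourier coefficients of $Xu$ and $X'u$ are $\partial u_{k-1}\pm\bar\partial u_{k+1}$. Hence
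\[
\operatorname{Re}\langle(Xu)_k,(X'u)_k\rangle=\|\partial u_{k-1}\|^2-\|\partial u_{k+1}\|^2 .
\]
Sum over odd $k\ge1$, noting that $\sum_k\|\partial u_k\|^2<\infty$. This gives
\begin{equation}\label{eq:energy}
\|\partial u_0\|^2\le\|Xu\|_{L^2}\|X'u\|_{L^2(U)}\longrightarrow0 .
\end{equation}
Since $u_0\to f_0$ in $L^2$, the real function $f_0$ is constant. The constant is $0$, by the behavior at the cone points.
\end{proof}

\subsection{Lyapunov exponents}
We can now prove the first part of Theorem \ref{th:main}.

\begin{theorem}
If no guide is resonant and \eqref{eq:H} holds, then $T$ is hyperbolic.
\end{theorem}

\begin{proof}
The set on which the Birkhoff average of $\min\{1,|\kappa|\}$ under $F$ vanishes is invariant, and $\kappa=0$ almost everywhere on it. By Lemmas \ref{le:kappa} and \ref{le:null}, it is null. Lemma \ref{le:cone} then shows that $|\xi|+|\eta|$ grows exponentially for unstable vectors along almost every $F$-orbit.

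The function $N$ is integrable, because $M^+$ has finite measure. So the growth is also exponential in the number of collisions. Free paths are bounded, and at a collision $|\xi|+|\eta|$ is at most a constant times the usual norm on $M$. Hence $T$ has a positive exponent almost everywhere. The two exponents sum to zero, so the other is negative.
\end{proof}

\section{Ergodicity}\label{se:erg}

Assume now also that no guide is borderline. By Lemmas \ref{le:kappa} and \ref{le:cone}, there is $\Lambda>1$ such that every non-free passage multiplies $|\xi|$ and $|\eta|$ by at least $\Lambda$ for unstable vectors.

Let $Y^-$ and $Y^+$ be the open sets of points off the walls that lie outside $\overline D$ and $\overline{F(D)}$, respectively. Up to null sets, these are the states just before and just after a non-free passage. Time reversal exchanges their roles.

Fix $q\ge1$, $\sigma\in\Z/q\Z$, and a measurable function $\hat g:M^+\to\Z/q\Z$ with $\hat g\circ T=\hat g+\sigma$. For $x\in\Sigma$, let $g(x)$ be the value of $\hat g$ at the last collision before $x$. Then
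\begin{equation}\label{eq:g}
g\circ F=g+\sigma N .
\end{equation}

\begin{proposition}\label{pr:local}
The function $g$ is almost everywhere constant on each connected component of $Y^+$ and of $Y^-$.
\end{proposition}

\subsection{Invariant manifolds}
We use the following facts from \cite{ks}, which apply to hyperbolic billiards bounded by segments and circular arcs. Almost every point has local stable and unstable manifolds. They vary continuously in the $C^1$ topology on compact sets of nearly full measure, and both families are absolutely continuous.

Carry these manifolds to $\Sigma$ by the flow, and call them $W^s(x)$ and $W^u(x)$. By Lemma \ref{le:cone}, unstable vectors are not contracted in the future, and stable vectors are not contracted in the past. After shrinking, $W^u(x)$ therefore has unstable tangents and $W^s(x)$ has stable tangents.

A \emph{$u$-curve of $x$} is a curve $F^jW$, $j\ge1$, where $W\subset W^u(F^{-j}x)$ is an open arc containing $F^{-j}x$, and $W,\dots,F^{j-1}W$ consist of regular points. The \emph{width} of a curve is $\int|\xi|$. Let $r^u(x)$ be the supremum of all $\Delta$ such that some $u$-curve of $x$ has width at least $\Delta$ on both sides of $x$. Define $s$-curves and $r^s(x)$ by time reversal.

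\begin{lemma}\label{le:hopf}
For all $x,x'$ in a set of full measure, $g(x)=g(x')$ whenever a $u$-curve of $x$ crosses an $s$-curve of $x'$ transversally.
\end{lemma}

\begin{proof}
This is Hopf's argument. The function $\hat g$ is $T^q$-invariant, so outside a null set it is constant on each local manifold. Since $N$ is locally constant at regular points, $g$ is constant on $u$-curves and $s$-curves, outside a null set.

Keep only the points each of whose iterates is a density point of the intersection of its level set of $g$ with one of the compact sets above. Near the crossing, the given $u$-curve is then $C^1$-approximated by a positive measure family of $u$-curves on which $g=g(x)$. The same holds for the $s$-curve, with $g=g(x')$. By absolute continuity, the two families intersect in a set of positive measure.
\end{proof}

The counting in the next proof is that of the tail bound in \cite{sc,lw}.

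\begin{lemma}\label{le:size}
We have $\mu\{x\in Y^+:\min(r^u(x),r^s(x))<\Delta\}\le C\Delta$.
\end{lemma}

\begin{proof}
Let $\zeta(x)$ be the least of the following five numbers: the distances of $\rho^-$ and $\rho^+$ from $\{rR,R\}$, the number $|J-rR|$, and the values of $\min(y,w-y)\cos\psi$ at $x$ and at $Fx$. The set $\{\zeta\ge\Delta\}$ is closed and consists of regular points. Since $\mu$ is invariant, and equals $dJ\,d\psi$ at the entrance of a guide, $\mu\{\zeta\le\Delta\}\le C\Delta$.

For an unstable vector at a regular point,
\[
|dJ|+|\eta|+|\eta'|\le C|\xi'|\cos\psi^+ .
\]
For non-free passages this follows from Lemma \ref{le:cone} and $|\kappa|\ge\kappa_0$. For free ones, we also use that $|dJ|\le|\xi'|$ and that $\cos\psi^+$ is bounded below. Now $\cos\psi^\pm d\rho^\pm=dJ+t^\pm d\psi^\pm$ and $\cos\psi^+\le r^{-1}\cos\psi^-$. Together with $|\xi|\le|\xi'|$, these give
\begin{equation}\label{eq:zeta}
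|d\zeta|\le C|\xi'| .
\end{equation}

Let $i(j)$ be the number of non-free passages between $F^{-j}x$ and $x$. For almost every $x$, we have $i(j)\to\infty$, and by recurrence the sizes of $W^u(F^{-j}x)$ are bounded below along a subsequence. So for some $j_0\geq1$, both halves of $W^u(F^{-j_0}x)$ are wider than $\Lambda^{-i(j_0)}\Delta$.

Suppose that $r^u(x)<\Delta$, and take the maximal arc $W\subset W^u(F^{-j_0}x)$ that defines a $u$-curve. One half of $F^{j_0}W$ has width less than $\Delta$, so the corresponding half of $W$ ends inside $W^u(F^{-j_0}x)$. Hence, for some $1\le j\le j_0$, an unstable curve of regular points joins $F^{-j}x$ to a non-regular point, and its image under $F$ has width less than $\Lambda^{-i(j-1)}\Delta$. By \eqref{eq:zeta},
\[
\zeta(F^{-j}x)\le C\Lambda^{-i}\Delta,\qquad\text{where } i=i(j-1).
\]

Any two visits of an orbit to $Y^+$ are separated by a non-free passage. So $x\in Y^+$ is determined by the point $F^{-j}x$ and the number $i$. As $F$ preserves $\mu$,
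\[
\mu\{x\in Y^+:r^u(x)<\Delta\}\le\sum_{i\ge0}\mu\{\zeta\le C\Lambda^{-i}\Delta\}\le C\Delta .
\]
This separation is the only property of $Y^+$ that we used, and it is symmetric in time. So the same argument applies to $r^s$.
\end{proof}

\subsection{The boundary of a level set}
Let $K$ be the set of points off the walls at which at least two level sets of $g$ have positive upper density. It is the union of the essential boundaries of the level sets.

We recall the theorems of De Giorgi and Federer \cite[Theorems 3.59 and 3.61]{afp}. Let $E$ have locally finite perimeter in an open planar set. Then, in that open set, $|D1_E|$ is length measure on the essential boundary of $E$. Up to zero length, this boundary is covered by countably many $C^1$ curves.

\begin{lemma}\label{le:perimeter}
The level sets of $g$ have locally finite perimeter in $Y^+$, and
\[
\int_{K\cap Y^+}|d\psi|<\infty .
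\]
\end{lemma}

\begin{proof}
Use the coordinates $(y,p)$ with $p=\tan\psi$. Then $d\mu=\cos^3\psi\,dy\,dp$ and $dp/dy=\eta/(\xi\cos\psi)$. By Lemma \ref{le:cone}(3) and the bound $|\xi'|\le|dJ|+d^+|\eta'|$, the $u$-curves of points of $Y^+$ have slopes in $[1/C,C]$. By the time reversal of Lemma \ref{le:cone}(3), all $s$-curves have slopes in $[-C,0]$.

For $i\ge0$, let $Y_i=Y^+\cap\{2^{-i-1}<\cos\psi<2^{-i+1}\}$. For finitely many $i$, choose a relatively compact open subset $O_i$ of $Y_i$. Let $e$ be a unit vector, let $\Delta$ be small, and put $x'=x+2^i\Delta e$ for $x\in O_i$.

By the slope bounds, there is $C_1$ independent of $i$ with the following property. If $r^u(x)$ and $r^s(x')$ exceed $C_1\Delta$, then a $u$-curve of $x$ crosses an $s$-curve of $x'$ transversally. Each point lies in at most two of the sets $Y_i$. So Lemmas \ref{le:hopf} and \ref{le:size} give
\[
\sum_i2^{-3i}\operatorname{Leb}\{x\in O_i:g(x+2^i\Delta e)\ne g(x)\}\le C\Delta .
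\]
Divide by $\Delta$, let $\Delta\to0$, and then let the $O_i$ exhaust the $Y_i$. We obtain $\sum_i2^{-2i}|D1_E|(Y_i)\le C$ for every level set $E$. Since $|d\psi|=\cos^2\psi\,|dp|$, the lemma follows.
\end{proof}

Call a set \emph{unstable} if it is a countable union of Borel subsets of $C^1$ curves, whose tangents at the points of these subsets are unstable.

\begin{lemma}\label{le:transport}
Let $A\subset K$ be unstable. After removing countably many points from $A$, the following hold. The set $F(A)$ is an unstable subset of $K$, its tangent vectors are related to those of $A$ as in Lemma \ref{le:cone}, with $|\kappa|\ge\kappa_0$ on $A\setminus D$, and $F(A\setminus D)\subset Y^+$.
\end{lemma}

\begin{proof}
Consider the curves $\rho^-\in\{rR,R\}$, the curves $J=rR$, and the curves of states that fly freely through the guide to an endpoint of an arc. They cover $\partial D$. Their tangents satisfy $\xi+d\,\eta=0$ for some number $d>0$, so they are transversal to $A$ and meet it in a countable set. Remove this set.

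Near a remaining point $x$, the map $F$ is a local diffeomorphism in unfolded coordinates, unless the passage of $x$ ends at an endpoint of an arc. In that case $F$ is given by two local diffeomorphisms, according as this transversal reflection takes place on the arc or on the flat wall. They agree at $x$ because $\partial Q$ is $C^1$. Both are non-free, since $x\notin\partial D$, and both satisfy Lemma \ref{le:cone} at $x$ by continuity.

In all cases $\xi'\ne0$, so only countably many points of $A$ are mapped to the walls. Remove these too. Now $N$ is constant near each $x\in A$. By \eqref{eq:g}, two level sets with positive upper density at $x$ are sent to two level sets with positive upper density at $Fx$. Hence $Fx\in K$. Finally, $F$ is a local homeomorphism at $x$, so $x\notin\overline D$ implies $Fx\in Y^+$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:local}]
Suppose that $K\cap Y^+$ contains a subset $A$ of positive length of a $C^1$ curve, with $\xi\eta>0$ on $A$. By Lemmas \ref{le:ansatz} and \ref{le:transport}, almost every point of $A$ returns to $Y^+$. The image $A_1$ of $A$ under the first return map is an unstable subset of $K\cap Y^+$, again with $\xi\eta>0$. The return map is injective, so
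\[
\int_{A_1}|d\psi|\ge\Lambda\int_A|d\psi|>0 .
\]
Iterating, we contradict Lemma \ref{le:perimeter}. By time reversal, $K\cap Y^-$ contains no such set with $\xi\eta<0$.

Suppose next that $K\cap Y^+$ contains such a set with $\xi\eta\le0$. By the time reversals of Lemmas \ref{le:transport} and \ref{le:cone}(1), its preimage gives a set of positive length in $K\cap Y^-$ with $\xi\eta<0$. We have just excluded this.

Hence $K\cap Y^+$ has zero length, and $D1_E=0$ on $Y^+$ for every level set $E$. The statement for $Y^-$ follows by time reversal.
\end{proof}

\subsection{The Bernoulli property}
The next theorem completes the proof of Theorem \ref{th:main}.

\begin{theorem}
If no guide is resonant or borderline and \eqref{eq:H} holds, then $T$ is Bernoulli on $M^+$ and on $M^-$.
\end{theorem}

\begin{proof}
First let $\hat g$ be the indicator of an invariant set, with $q=2$ and $\sigma=0$. View $g$ as a function on the entrance of $G_i$. Proposition \ref{pr:local} holds for all admissible positions of $\Sigma_{i-1}$, and a trajectory that does not slide along a wall is off the walls at some such position. So $g$ is locally constant (mod 0) outside the closure of the free states and the two sliding states.

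For small $J_0$, the set $\{J<J_0\}$ contains no free states. It is connected, since its halves $\psi>0$ and $\psi<0$ are glued along the walls. The states whose first collision in $G_i$ is with the outer arc form a connected set: at each level $J\in(0,R)$, they fill an interval of values of $\psi$ ending at $\theta(J)$. The same holds for the inner arc, with $J\in(0,rR)$ and $-\phi(J)$. Both sets meet $\{J<J_0\}$. Thus $g$ is constant on the non-free passages through $G_i$.

Trajectories with small $\cos\psi$ are non-free in both $G_i$ and $G_{i+1}$, so the constant does not depend on $i$. By Lemma \ref{le:null}, $g$ is constant. Hence $T$ is ergodic on $M^+$.

An ergodic hyperbolic component splits into finitely many sets $B_0,\dots,B_{q-1}$, permuted cyclically by $T$, on each of which $T^q$ is Bernoulli (\cite[Part II, Theorem 13.1]{ks} and \cite{ch,ow}). It remains to show that $q=1$. Put $\hat g=j$ on $B_j$, so that $\sigma=1$.

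Fix a guide. For large $m$, the trajectory entering it with $\psi^-=0$ and $\rho^-=R\cos(\alpha/2m)$ has exactly $m$ collisions there, and leaves with $\psi^+=0$. It defines a regular point $x_m$ with $N(x_m)=m$. The points $x_m$ approach the state that slides along the outer wall, so they eventually lie in one half-disc contained in $Y^-$. Likewise, the points $Fx_m$ eventually lie in one half-disc contained in $Y^+$. By Proposition \ref{pr:local} and \eqref{eq:g}, all large $m$ are congruent modulo $q$. Hence $q=1$.
\end{proof}

\section{Resonant guides}\label{se:res}

We use Herman's last geometric theorem, proved in \cite{fk}. Let a fixed point of a smooth area-preserving planar map have eigenvalues $e^{\pm2\pi i\omega}$ with $\omega$ Diophantine. Then it is accumulated by a positive measure set of invariant circles, on which the map is smoothly conjugate to rotations. No twist condition is required.

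Consider a periodic trajectory that goes once around a track and has regular passages. Let $\beta_i=|\psi|$ in the $i$th straight guide. By Lemma \ref{le:lens}, the trace of the derivative of its return map is, up to sign,
\begin{equation}\label{eq:trace}
\operatorname{tr}P(d_n)L(\kappa_n)\cdots P(d_1)L(\kappa_1),\qquad d_i=l_i/\cos\beta_i+O(1).
\end{equation}
If this number takes all values in $(-2,2)$ along a family of tracks and periodic trajectories, then some member of the family has an elliptic island.

Let $G$ be resonant, with $k$ as in \eqref{eq:res}. We use the passages \eqref{eq:beta} through $G$, with $J$ near $J_k$.

\begin{proof}[Proof of Theorem \ref{th:islands}(1)]
For small $\ep>0$ and $J\in(J_k,J_k+\ep]$, the inequalities \eqref{eq:range} hold. So $G$ has a regular passage with $\psi^-=-\psi^+=\beta(J)$. It has $\kappa_1<0$, and $\kappa_1\to0$ as $J\to J_k$.

Fix an integer $j$ so large that the angles $\theta',\phi'=\beta(J_k)\pm(\pi-\alpha)/(4j)$ lie in $(0,\pi/2)$. Let $G'$ be the guide of width $w$, angle $\pi-\alpha$ and ratio $\cos\theta'/\cos\phi'$. It is non-resonant by Corollary \ref{co:const}. At the level of angular momentum corresponding to $\theta'$ and $\phi'$, its angle is exactly $j$ periods of $\psi$. So, for small $\ep$, it has a regular passage with $\psi^-=\psi^+=\beta(J)$ and $j$ collisions on each arc. For this passage $\kappa_2<0$ is independent of $J$.

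The guides $G,G',G,G'$, all turning the same way, close up to a rounded parallelogram for any lengths $l_1,l_2,l_1,l_2$. The chosen passages join into a periodic trajectory if
\[
l_i\tan\beta(J)=c_i(J)+2w\ell,\qquad i=1,2,
\]
where $\ell$ is an integer and the $c_i$ are bounded continuous functions given by the entrance and exit positions. Define $l_1,l_2$ by these equations, with $\ell$ large.

Using the central symmetry, we regard the trajectory as a fixed point of the map over half a lap. Its trace is, up to sign,
\[
2+(\kappa_1+\kappa_2)(d_1+d_2)+\kappa_1\kappa_2d_1d_2 .
\]
For large $\ell$, this is less than $-2$ for $J$ close to $J_k$, and greater than $2$ at $J=J_k+\ep$. So it takes all values in $(-2,2)$.
\end{proof}

In a prescribed track we cannot choose the other guides, and only one length parameter is available. The following lemma supplies the passages that we need.

\begin{lemma}\label{le:connect}
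Fix a circular guide and $\beta\in(0,\pi/2)$. Almost every pair of angles near $(\beta,\beta)$ equals $(|\psi^-|,|\psi^+|)$ for some regular passage with $\kappa\ne0$.
\end{lemma}

\begin{proof}
Take $R=1$, and put $\phi=0$ for $J\ge r$. During a passage, $|\psi|$ moves back and forth in $[\phi,\theta]$ at unit speed. So $|\psi^+|$ is a continuous function of the entrance state. The entrance states with $|\psi^-|=\beta$ form a circle. The values of $|\psi^+|$ on it therefore fill a compact interval $I(\beta)$, which depends continuously on $\beta$.

We have $|\psi^+|\le\beta$ if $\rho^-=1$, and $|\psi^+|\ge\beta$ if $\rho^-=r$. Hence $\beta\in I(\beta)$. Suppose that $I(\beta)=\{\beta\}$. Then $\rho^+=\rho^-$, so the passages with $\psi^-=\beta$ and $\rho^-$ slightly below $1$ are regular and non-free. For them $\partial\psi^+/\partial\rho^-=\kappa\cos\beta$, which vanishes only at the finitely many levels $J_k$. This is a contradiction.

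By mirror symmetry, $\beta'\in I(\beta)$ if and only if $\beta\in I(\beta')$. If $\max I(\beta)>\beta$, then $\beta\in I(\beta')$ for $\beta'$ slightly below $\beta$, and so $\min I(\beta)<\beta$. The converse is proved in the same way. Thus $\beta$ is interior to $I(\beta)$, and every pair near $(\beta,\beta)$ comes from some passage.

For each value of $|\psi^-|$, only finitely many passages have $\rho^-\in\{r,1\}$, $J=r$, or $J$ equal to some $J_k$. For each value of $|\psi^+|$, only finitely many have $\rho^+\in\{r,1\}$. Free passages have $\psi^+=\psi^-+\alpha$. By Fubini's theorem, all these passages give a null set of pairs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:islands}(2)]
Let $G_1=G$, and let $v_i$ be the direction of the $i$th straight guide. Since all the tracks $Q_\lambda$ close up, $\sum e_iv_i=0$. The vectors $v_n$ and $v_1$ make an angle $\alpha\in(0,\pi)$, so $n\ge3$.

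Take $J$ near $J_k$ and $\beta_1,\dots,\beta_{n-1}$ near $\beta(J_k)$, and put $\beta_n=2\beta(J)-\beta_1$. By \eqref{eq:beta} and the strict inequalities, $G_1$ has a regular passage with $\psi^-=\beta_n$ and $\psi^+=-\beta_1$. Its coefficient $\kappa_1$ depends only on $J$ and changes sign at $J_k$.

Fix $J=J_k$ for the moment. As $n\ge3$, each pair $(\beta_{i-1},\beta_i)$ with $2\le i\le n$ is a surjective affine function of $(\beta_1,\dots,\beta_{n-1})$. By Lemma \ref{le:connect}, we can choose values $\beta_i^0$ for which each such pair comes from a regular passage through $G_i$ with $\kappa_i\neq0$. Since $\partial\psi^+/\partial\rho^-=\kappa_i\cos\psi^-\ne0$, these passages persist and depend smoothly on $(J,\beta_1,\dots,\beta_{n-1})$.

The $n$ passages form a periodic trajectory of $Q_\lambda$ if
\[
(l_i+\lambda e_i)\tan\beta_i=c_i(J,\beta_1,\dots,\beta_{n-1})+2w\ell_i,\qquad i=1,\dots,n .
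\]
Here the $\ell_i$ are integers, and the smooth functions $c_i$ do not depend on $\lambda$. Given a large $\lambda_0$, let $\ell_i$ be the integer part of $\lambda_0e_i\tan\beta_i^0/(2w)$, and write $\lambda=s\lambda_0$. The equations become
\[
s\tan\beta_i=\tan\beta_i^0+O(1/\lambda_0),\qquad i=1,\dots,n,
\]
with the error measured in $C^1$. The unknowns are $s,\beta_1,\dots,\beta_{n-1}$.

Without the error term and at $J=J_k$, the solution $s=1$, $\beta_i=\beta_i^0$ is non-degenerate. Indeed, the linearized equations give $d\beta_i=-\frac12\sin(2\beta_i^0)\,ds$, and then $d\beta_1+d\beta_n=0$ forces $ds=0$. By the implicit function theorem, there is $\ep>0$ such that, for all large $\lambda_0$, the system has a nearby solution depending continuously on $J\in[J_k-\ep,J_k+\ep]$.

Along this family, each $d_i$ is comparable to $\lambda_0$, and \eqref{eq:trace} equals
\[
\kappa_1\cdots\kappa_n\,d_1\cdots d_n+O(\lambda_0^{n-1}).
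\]
The numbers $\kappa_2,\dots,\kappa_n$ stay away from zero, while $\kappa_1$ has opposite signs at $J_k\pm\ep$. So for large $\lambda_0$ the trace takes all values in $(-2,2)$. This gives an elliptic island in $Q_\lambda$ for some $\lambda$ comparable to $\lambda_0$.
\end{proof}

\end{document}
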